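\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\Su}{\mathcal S}
\newcommand{\An}{\mathsf A}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Short proofs for the Dirichlet problem of the\\ asymmetric zero-range process.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Asselah's results on the asymmetric zero-range process
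on $\Z^d$ killed on an increasing local pattern. The Donsker-Varadhan formula,
for $d\ge3$, follows from a test function and a test density which depend on
finitely many sites. Uniqueness of the principal eigenfunction, for $d\ge4$,
follows from a coupling. We also show that this eigenfunction need not exist
when $d=3$, and we find the patterns for which it is positive.
\end{abstract}

\noindent{\em Running head}: Dirichlet problem for zero range.

\section{Introduction}
Our subject is the time that a stationary asymmetric zero-range process takes to
produce a crowded spot, and the eigenvalue problem which governs the tail of this
time. In this process, a site $i\in\Z^d$ holding $\eta(i)$ particles sends one of
them to $j$ at rate $g(\eta(i))p(i,j)$. The function $g$ is nondecreasing and the
kernel $p$ has a drift. We start from the invariant product measure $\nu=\nu_\rho$
of density $\rho$, and call $\tau$ the hitting time of an increasing event $\A$
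which depends on a finite set of sites $\Su$. The main example is
\begin{equation}\label{example}
\A=\Big\{\eta:\ \sum_{i\in\Su}\eta(i)>L\Big\}.
\end{equation}

Asselah and Castell \cite{ac} studied the rate
\begin{equation}\label{rate}
\lambda=-\lim_{t\to\infty}\frac1t\log P_\nu(\tau>t)
\end{equation}
and built quasi-stationary measures for it. They observed that an extra particle
at $i$ reduces $P_\eta(\tau>t)$ by a fraction at most $\e_i$, the probability that
a $p$-walk from $i$ ever visits $\Su$. Asselah \cite{a} introduced the cone
$\D_\rho$ of decreasing functions with this property, its positive part
$\D_\rho^+$, and a companion set of probability measures $\M_\rho$. In these terms
he stated a variational formula for $\lambda$, the uniqueness of the principal
eigenfunction, and their consequences. For independent walks at small density,
rates of convergence of the conditioned law were later found in \cite{af}.

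We give new proofs of the five results in the introduction of \cite{a}, and we keep
their numbering. No result of \cite{a} is used. Some of the statements need a
correction, which is explained after Theorem~\ref{thm-hit}. Definitions are in
Section~\ref{sec-not}, and $d\ge3$ throughout.

Let $\LL_n$ generate the process in $\La_n=[-n,n]^d$ with reservoirs of density
$\rho$. Let $\lambda_n$ be its rate (\ref{rate}), and $u_n\in\D_\rho$ any
corresponding Dirichlet eigenfunction on $\N^{\La_n}$ with integral one.

\begin{lemma}\label{lem-approx}
We have $\lim_n\lambda_n=\inf_n\lambda_n=\lambda$.
\end{lemma}

\begin{theorem}\label{thm-conv}
Let $d\ge4$. Then $u_n$ tends weakly in $L^2(\nu)$ to the eigenfunction $u$ of
Theorem~\ref{thm-unique}.
\end{theorem}

For $\ph\in\D_\rho^+$ and $\mu\in\M_\rho$, put
$\Gamma_n(\ph,\mu)=\int(\LL_n\ph/\ph)\,d\mu$. The Donsker-Varadhan functional of
\cite{a} is $\Gamma_\infty=\lim_n\Gamma_n$. We shall see that the limit exists in
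$(-\infty,\infty]$ when $d\ge4$. When $d=3$, wherever it fails to exist,
$\Gamma_\infty$ may be given any value between the lower and the upper limit.

\begin{theorem}\label{thm-dv}
Let $d\ge3$. For every increasing pattern with bounded support,
\[
-\lambda=\sup_{\mu\in\M_\rho}\ \inf_{\ph\in\D_\rho^+}\Gamma_\infty(\ph,\mu)
=\inf_{\ph\in\D_\rho^+}\ \sup_{\mu\in\M_\rho}\Gamma_\infty(\ph,\mu).
\]
\end{theorem}

The reason is that, up to a small boundary term, the functional is the sum of a
part inside $\La_n$ and a part outside. The outer part vanishes if $\ph$ depends
only on $\La_n$, and it is nonnegative if $d\mu/d\nu$ does. Each of the two
inequalities is thus reduced to one explicit choice in a finite box. We need no
minimax theorem, no topology on $\M_\rho$, no moment of $1/\ph$, and no
approximation of the killed process.

\begin{theorem}\label{thm-unique}
Let $d\ge4$. The cone $\D_\rho$ contains exactly one Dirichlet eigenfunction $u$
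with $\int u\,d\nu=1$, and its eigenvalue is $\lambda$. It is positive a.e.\ on
$\A^c$ if and only if $\A$ is drainable.
\end{theorem}

Drainable means that particles can be led away without producing the pattern
(Section~\ref{sec-pattern}). This holds for (\ref{example}) whenever $L\ge1$.

Our proof of uniqueness does not involve the functional. The ratio $r$ of two
eigenfunctions is constant along the paths of the stationary process conditioned
to survive forever. Particles added to this process drift to infinity, where $r$
no longer feels them. Hence adding particles does not change $r$, and $r$ is
constant.

With $u^*$ the eigenfunction of the reversed process, uniqueness gives the
following.

\begin{theorem}\label{thm-hit}
Let $d\ge4$. Then
\[
\lim_{T\to\infty}\frac1T\int_0^Te^{\lambda t}P_\nu(\tau>t)\,dt
=\frac1{\int uu^*d\nu}.
\]
\end{theorem}

Our statements depart from those of \cite{a} in two ways, both forced by
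counterexamples. First, Theorems~\ref{thm-conv}, \ref{thm-unique} and
\ref{thm-hit} are stated there for $d\ge3$, on the ground that
$\sum_i\e_i^2<\infty$. For walks with a drift, the threshold for this is $d\ge4$
(compare \cite[Theorem~1.3]{shi}). Proposition~\ref{prop-three} gives an example in
$d=3$ where $\D_\rho$ contains no eigenfunction, so these three theorems fail in
that dimension. Second, positivity of $u$ is asserted in \cite{a} for a class
which includes all the patterns (\ref{example}), and some of those with $L=0$ are
not drainable.

The function spaces, the integration by parts behind Lemma~\ref{lem-parts}, and the
use of monotonicity to get $\lambda_n\ge\lambda$ come from \cite{a}. The coupling
bound of Lemma~\ref{lem-cone}(i) and the supermultiplicativity in
(\ref{mult}) come from \cite{ac}. Lemma~\ref{lem-flow} is a standard piece of the
theory of Donsker and Varadhan \cite{dv}, written with flows as in \cite{bfg}.
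Doob's transform is classical, and so is the use of a coupling to show that
harmonic functions are constant \cite[Chapter~II]{liggett}.

\section{Notations and preliminaries.}\label{sec-not}
\subsection{The zero-range process}
The transition kernel $p$ is translation invariant, has range $R$ in the supremum
norm, has nonzero mean, and satisfies $p(i,i)=0$. We put $p^*(i,j)=p(j,i)$ and
assume that $p+p^*$ is irreducible. A star always means that $p^*$ replaces $p$,
and every statement below has a starred version. The rate $g$ is nondecreasing with
bounded increments, $g(0)=0$ and $g(1)=1$. We write $g_i(\eta)=g(\eta(i))$. The
marginals of $\nu$ give to $k\in\N$ a weight proportional to
$\gamma^k/(g(1)\cdots g(k))$, where $0<\gamma=\gamma(\rho)<\sup g$.

Let $\ip\ph\psi=\int\ph\psi\,d\nu$. Let $\FF_n$ be generated by the coordinates in
$\La_n$, let $E_n=E_\nu[\,\cdot\,|\FF_n]$, and let $0_n$ be the event that $\La_n$
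is empty. With $\delta_i$ a single particle at $i$, we set
$\An_i\ph(\eta)=\ph(\eta+\delta_i)$ and $\nabla_i\ph=\An_i\ph-\ph$. From the form
of the marginals,
\begin{equation}\label{shift}
\int g_i\,\ph\,d\nu=\gamma\int\An_i\ph\,d\nu\qquad(\ph\ge0).
\end{equation}
In particular $\An_i$ respects equality a.e. Being a product measure, $\nu$
satisfies the FKG inequality: bounded decreasing functions are nonnegatively
correlated.

We use two standard facts on the process, whose law from $\eta$ is $P_\eta$
(see \cite{andjel,sethu} and \cite[Sections 2 and 4]{ac}).

\smallskip\noindent{\em Construction.} It is a Markov process with c\`adl\`ag
coordinates, defined for $\sum_ie^{-|i|}\eta(i)<\infty$. It is stationary under
$\nu$, and its time reversal is the starred process. For bounded local $\psi$,
the process $\psi(\eta_t)-\int_0^t\LL\psi(\eta_s)ds$ is a martingale, where
\[
\LL\psi(\eta)=\sum_{i,j}p(i,j)g_i(\eta)\big(\psi(\eta-\delta_i+\delta_j)-\psi(\eta)\big).
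\]

\noindent{\em Basic coupling.} Let $(\eta_t)$ have law $P_\eta$, and let $\xi$ be a
finite configuration of {\em second-class} particles. Each of them carries its own
$p$-walk path, independent of the other paths and of $(\eta_t)$. Given $(\eta_t)$,
at rate $g(\eta_t(i)+\xi_t(i))-g(\eta_t(i))$ a uniformly chosen second-class
particle at $i$ makes the next step of its path. Then $(\eta_t+\xi_t)$ has law
$P_{\eta+\xi}$.

\subsection{Special patterns.}\label{sec-pattern}
A {\em pattern} is an increasing event $\A$ which depends on a finite set $\Su$ and
does not contain the empty configuration. Boxes $\La_n$ are always taken to contain
$\Su$. The killed semigroup $\bar S_t\ph(\eta)=E_\eta[\ph(\eta_t);\tau>t]$
contracts every $L^q(\nu)$, and by time reversal its adjoint is $\bar S_t^*$.
We put $\sigma_t=\bar S_t1$. A {\em Dirichlet eigenfunction} with eigenvalue
$\kappa$ is a nonzero $v$ such that $\bar S_tv=e^{-\kappa t}v$ a.e., for each
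$t\ge0$. Lemma~\ref{lem-weak} will show that this covers all weak solutions in
$\D_\rho$ of $1_{\A^c}\LL v+\kappa v=0$.

A {\em test function} is a bounded local function which vanishes on $\A$. For such
a $\psi$, stopping the martingale at $\tau$ gives
\begin{equation}\label{dynkin}
\ip\psi{\bar S_t^*\chi}=\ip\psi\chi+\int_0^t\ip{\LL\psi}{\bar S_s^*\chi}\,ds
\qquad(\chi\in L^2(\nu)).
\end{equation}

A {\em move} takes $\eta$ to $\eta-\delta_i+\delta_j$, where $\eta(i)p(i,j)>0$. We
call $\A$ {\em drainable} if, for every finite configuration $\xi\notin\A$ and
every $n$, finitely many moves lead from $\xi$ to $0_n$ without entering $\A$.
This notion is used only for the positivity of $u$.

The pattern (\ref{example}) is drainable if $L\ge1$: send the particles far away
one at a time, beginning with those in $\Su$. For $L=0$ it is drainable if
$\e_i<1$ for all $i\notin\Su$. It is not drainable if $L=0$, the kernel is
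nearest-neighbour and $\Su$ consists of the neighbours of the origin, since
$\xi=\delta_0$ is then trapped.

\subsection{Function spaces.}
Recall that $\e_i$ is the probability that a $p$-walk from $i$ visits $\Su$, so
that $\e_i=1$ on $\Su$. We put $\eb_i=\e_i+\e_i^*$, and write $\e_i^F$ when a
finite set $F\supset\Su$ replaces $\Su$.

The cone $\D_\rho$ consists of the integrable $\ph\ge0$ which vanish on $\A$ and
satisfy
\begin{equation}\label{cone}
(1-\e_i)\ph\le\An_i\ph\le\ph\quad\text{a.e., for all }i\in\Z^d.
\end{equation}
Those which are positive a.e.\ on $\A^c$ form $\D^+_\rho$. Those which are
$\FF_n$-measurable form $\D_n$; they are bounded by their value on $0_n$. Note that
$E_n$ maps $\D_\rho$ into $\D_n$, as it commutes with $\An_i$ for $i\in\La_n$. The
set $\M_\rho$ consists of the probability measures $f\,d\nu$ such that $f$ vanishes
on $\A$ and satisfies (\ref{cone}) with $\eb_i$ in place of $\e_i$.

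The next two estimates are proved in the Appendix. We let $\La_\infty=\Z^d$ and
$\D_\infty=\D_\rho$.

\begin{lemma}\label{lem-walk}
{\rm(i)} $\eb_i\to0$ as $|i|\to\infty$, and $\sum_{i\in\La_n}\eb_i^{\,2}=o(n)$.

{\rm(ii)} $\sum_{i,j}\e_i^{F*}p(i,j)\e_j<\infty$ for every finite $F\supset\Su$.

{\rm(iii)} If $d\ge4$, then $\sum_i\eb_i^{\,2}<\infty$.
\end{lemma}

\begin{lemma}\label{lem-square}
There is a constant $C$ such that, for $n\le\infty$ and $\ph\in\D_n\cup\D_n^*$,
\[
\int\ph^2d\nu\le K_n\Big(\int\ph\,d\nu\Big)^2,\qquad
K_n:=\exp\Big(C\sum_{i\in\La_n}\eb_i^{\,2}\Big).
\]
\end{lemma}

When $K_n<\infty$, the cone $\D_n$ is thus a closed convex subset of $L^2(\nu)$,
and its elements of integral at most one form a weakly compact set. We fix $n_0$
such that $\eb_i\le1/2$ outside $\La_{n_0}$.

\begin{lemma}\label{lem-cone}
{\rm(i)} $\sigma_t\in\D_\rho$. If $0\le\chi\le1$ depends on a finite set
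$F\supset\Su$, then $|\nabla_i\bar S_t\chi|\le\e_i^F$.

{\rm(ii)} A bounded $h$ with $\An_ih=h$ a.e.\ for all $i\notin\La_{n_0}$ is a.e.\
equal to $E_{n_0}h$.

{\rm(iii)} If $\ph\in\D_\rho$ is not zero, then up to null sets $\{\ph>0\}$ belongs
to $\FF_{n_0}$ and contains $0_{n_0}$.
\end{lemma}

\begin{proof}
(i) Use the coupling with $\xi=\delta_i$. The upper process hits $\A$ no later than
the lower one. With probability $1-\e_i^F$, independently of the lower process, the
path of the extra particle avoids $F$, and then the two processes agree on $F$
forever. Both claims follow, the first with $F=\Su$.

(ii) For $n>n_0$, the function $E_nh$ is invariant under $\An_i$ for
$i\in\La_n\setminus\La_{n_0}$, so it equals $E_{n_0}h$. Let $n\to\infty$.

(iii) Apply (ii) to the indicator of $\{\ph>0\}$, which is decreasing.
\end{proof}

\section{From finite domains to $\Z^d$.}
\subsection{Dynamics on a finite set.}
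For a finite $U\subset\Z^d$, let
\begin{align*}
\LL_U\ph(\eta)={}&\sum_{i,j\in U}p(i,j)g_i(\eta)
\big(\ph(\eta-\delta_i+\delta_j)-\ph(\eta)\big)\\
&+\sum_{i\in U,\,j\notin U}\Big[p(i,j)g_i(\eta)\big(\ph(\eta-\delta_i)-\ph(\eta)\big)
+\gamma p(j,i)\nabla_i\ph(\eta)\Big],
\end{align*}
and $\LL_n=\LL_{\La_n}$. Coordinates outside $U$ are parameters. This operator
generates a nonexplosive chain on the countable set $\N^U$. Call its jump rates
$q(\eta,\zeta)$, and let $q(\eta)=\sum_\zeta q(\eta,\zeta)$. By (\ref{shift}), and
since $p$ is doubly stochastic,
\begin{equation}\label{reverse}
\nu(\eta)q(\eta,\zeta)=\nu(\zeta)q^*(\zeta,\eta),\qquad q(\eta)=q^*(\eta).
\end{equation}
So $\nu$ is invariant and $\LL_U^*$ generates the reversed chain. We write
$\bar S^n_t$ and $\sigma^n_t$ for the objects attached to $\LL_n$, and $n=\infty$
refers to $\LL$. The proof of Lemma~\ref{lem-cone}(i) gives $\sigma_t^n\in\D_n$;
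the extra particle is now deleted when it leaves $\La_n$.

\begin{lemma}\label{lem-parts}
Let $\ph,\psi\ge0$ be finite, with $\int(1+g_i)\ph\psi\,d\nu<\infty$ for $i\in U$.
Then, in $(-\infty,\infty]$,
\begin{equation}\label{parts}
\int\psi\,\LL_U\ph\,d\nu=\gamma\int\sum_{i,j\in U}\big(p(i,j)-1_{i=j}\big)
\nabla_j\ph\,\nabla_i\psi\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
Each term of $\psi\LL_U\ph$ has an integrable negative part, so we may apply
(\ref{shift}) to those with a factor $g_i$. As $\sum_jp(i,j)=1$, the left side
becomes
\[
\gamma\int\sum_{j\in U}\nabla_j\ph\,\Big[\sum_{i\in U}p(i,j)\An_i\psi
+\sum_{i\notin U}p(i,j)\psi-\An_j\psi\Big]d\nu .
\]
As $\sum_ip(i,j)=1$, the bracket equals
$\sum_{i\in U}p(i,j)\nabla_i\psi-\nabla_j\psi$.
\end{proof}

If $\ph\ge0$ is bounded and $\FF_n$-measurable, then $\LL\ph=\LL_{n+R}\ph$. Hence,
for $\psi\ge0$ bounded or in $\D_\rho\cup\D_\rho^*$,
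\begin{equation}\label{boundary}
\ip{\LL\ph-\LL_n\ph}\psi=\gamma\sum_{i\notin\La_n,\ j\in\La_n}p(i,j)
\ip{\nabla_j\ph}{\nabla_i\psi}.
\end{equation}

\subsection{Existence of eigenfunctions.}
Fix $n\le\infty$ and let $a_t=\int\sigma^n_t\,d\nu=\int\sigma_t^{n*}d\nu$. Since
$a_{t+s}=\ip{\sigma_t^n}{\sigma_s^{n*}}$, the FKG inequality and
Lemma~\ref{lem-square} give
\begin{equation}\label{mult}
a_ta_s\le a_{t+s}\le K_na_ta_s .
\end{equation}
Also $a_t>0$ for small $t$, by right continuity of the paths. By the first
inequality, $\lambda_n=-\lim t^{-1}\log a_t$ exists and is finite; here
$\lambda_\infty=\lambda$. Iterating (\ref{mult}) gives
$a_t^k\le a_{kt}\le(K_na_t)^k$, whence
\begin{equation}\label{twosided}
1/K_n\le e^{\lambda_nt}a_t\le1 .
\end{equation}

\begin{lemma}\label{lem-exist}
Let $n<\infty$, or let $n=\infty$ and $d\ge4$. The averages
$m_T=T^{-1}\int_0^Te^{\lambda_nt}\sigma_t^n\,dt$ are bounded in $L^2(\nu)$. Each of
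their weak limit points as $T\to\infty$ is an eigenfunction of $\bar S^n_t$ in
$\D_n$, with eigenvalue $\lambda_n$.
\end{lemma}

\begin{proof}
Here $K_n<\infty$. The functions $e^{\lambda_nt}\sigma_t^n$ lie in $\D_n$, have
integral in $[1/K_n,1]$, and have norm at most $\sqrt{K_n}$. The same holds for
$m_T$ and for its limit points. By the semigroup property,
$\|e^{\lambda_ns}\bar S_s^nm_T-m_T\|_2\le2s\sqrt{K_n}/T$, which tends to $0$.
\end{proof}

After normalization we get $u_n\in\D_n$ and $u_n^*\in\D_n^*$ with integral one,
and for $d\ge4$ also $u\in\D_\rho$ and $u^*\in\D_\rho^*$. For finite $n$ these
functions are bounded and the state space is countable. Differentiating at $t=0$
then gives, at every point of $\A^c$,
\begin{equation}\label{eigen}
\LL_nu_n=-\lambda_nu_n,\qquad\LL_n^*u_n^*=-\lambda_nu_n^* .
\end{equation}

\subsection{Approximating the principal eigenvalue.}
\begin{proof}[Proof of Lemma~\ref{lem-approx}]
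Let $y(t)=\ip{u_n}{\sigma_t^*}$, where $\sigma^*_t$ refers to the process on $\Z^d$.
Using FKG for the lower bound,
$P_\nu(\tau>t)\le y(t)\le\|u_n\|_\infty P_\nu(\tau>t)$. So $y$ decays at
exponential rate $\lambda$. By (\ref{dynkin}), (\ref{boundary}) and (\ref{eigen}),
$y$ is absolutely continuous and
\[
y'(t)+\lambda_ny(t)=\gamma\sum_{i\notin\La_n,\ j\in\La_n}p(i,j)
\ip{\nabla_ju_n}{\nabla_i\sigma_t^*}.
\]
By (\ref{cone}), each scalar product on the right lies between $0$ and
$\e_i^*\e_j\,y(t)$. Therefore
\[
0\le\lambda_n-\lambda\le\gamma\sum_{i\notin\La_n,\ j\in\La_n}\e_i^*p(i,j)\e_j ,
\]
and the sum tends to $0$ by Lemma~\ref{lem-walk}(ii).
\end{proof}

The same estimate identifies weak solutions. This is not needed for
Theorem~\ref{thm-dv}.

\begin{lemma}\label{lem-weak}
Let $v\in\D_\rho$ satisfy $\ip v{\LL^*\psi}=-\kappa\ip v\psi$ for all test
functions $\psi$. Then $\bar S_tv=e^{-\kappa t}v$.
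\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ depend on a finite set $F\supset\Su$. Put
$\chi_s=\bar S_s^*\chi$, and consider the test functions $v_n=E_nv$ and
$\psi=E_n\chi_s$. We have $\ip{\LL_nv_n}{\chi_s}=\ip v{\LL_n^*\psi}$ by
(\ref{reverse}), and $\ip v{\LL^*\psi}=-\kappa\ip{v_n}{\chi_s}$ by assumption. So
(\ref{boundary}), its starred version and Lemma~\ref{lem-cone}(i) give
\[
\big|\ip{\LL v_n}{\chi_s}+\kappa\ip{v_n}{\chi_s}\big|
\le\gamma\,\|v\|_1\sum\e_i^{F*}p(i,j)\e_j ,
\]
where the sum is over the pairs with exactly one of $i,j$ in $\La_n$. This bound
does not depend on $s$ and tends to $0$. Write (\ref{dynkin}) for $v_n$ and let
$n\to\infty$. We find
$\ip v{\chi_t}=\ip v\chi-\kappa\int_0^t\ip v{\chi_s}ds$. Hence
$\ip{\bar S_tv}\chi=e^{-\kappa t}\ip v\chi$ for all such $\chi$.
\end{proof}

\section{Donsker-Varadhan functionals on $\Z^d$}
\subsection{Two prerequisites}
For $\ph\in\D_\rho^+$, $\mu\in\M_\rho$ and $U$ finite, let
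$\Gamma_U(\ph,\mu)=\int(\LL_U\ph/\ph)\,d\mu$, so that $\Gamma_n=\Gamma_{\La_n}$.
Set
\[
b_n=2\gamma\sum_{i\in\La_{n+R}\setminus\La_{n-R}}\eb_i^{\,2}.
\]
Lemma~\ref{lem-walk}(i) gives $\sum_{n\le N}b_n=o(N)$. Hence $\liminf_nb_n=0$.

\begin{lemma}\label{lem-add}
Each $\Gamma_U$ is well defined in $(-\infty,\infty]$. For $m>n\ge n_0+R$,
\begin{equation}\label{add}
\Gamma_n+\Gamma_{\La_m\setminus\La_n}-b_n\ \le\ \Gamma_m\ \le\
\Gamma_n+\Gamma_{\La_m\setminus\La_n}+b_n .
\end{equation}
If $d\ge4$, then $\Gamma_n$ converges in $(-\infty,\infty]$.
\end{lemma}

\begin{proof}
Let $f=d\mu/d\nu$, and let $\psi=f/\ph$ on $\A^c$ and $\psi=0$ on $\A$. Since
$\int g_if\,d\nu\le\gamma$ by (\ref{shift}), Lemma~\ref{lem-parts} applies and
$\Gamma_U$ is given by (\ref{parts}). For $i\notin\La_{n_0}$ we have
$(1-\eb_i)\psi\le\An_i\psi\le\psi/(1-\e_i)$, so $|\nabla_i\psi|\le2\eb_i\psi$. Thus
\begin{equation}\label{term}
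\int|\nabla_j\ph\,\nabla_i\psi|\,d\nu\le2\eb_i\eb_j\le\eb_i^{\,2}+\eb_j^{\,2}
\qquad(i,j\notin\La_{n_0}).
\end{equation}
In (\ref{parts}), the terms of $\Gamma_m$ which belong neither to $\Gamma_n$ nor to
$\Gamma_{\La_m\setminus\La_n}$ have exactly one of $i,j$ in $\La_n$. If $p(i,j)>0$,
both sites then lie in $\La_{n+R}\setminus\La_{n-R}$. Summing (\ref{term}) with the
weights $\gamma p(i,j)$ gives (\ref{add}).

Similarly
$|\Gamma_{\La_m\setminus\La_n}|\le4\gamma\sum_{i\in\La_m\setminus\La_n}\eb_i^{\,2}$.
For $d\ge4$, the sequence $(\Gamma_n)_{n\ge n_0+R}$ is therefore either Cauchy or
identically $+\infty$.
\end{proof}

\begin{lemma}\label{lem-flow}
Let $w,w^*\ge0$ be bounded functions on $\N^U$, and let $\kappa\in\R$ be such that
\[
w^*\,(\LL_Uw+\kappa w)=0=w\,(\LL_U^*w^*+\kappa w^*).
\]
If $\ph:\N^U\to[0,\infty)$ is positive on $B=\{ww^*>0\}$, then
\[
\int_B\frac{\LL_U\ph}\ph\,ww^*d\nu\ge-\kappa\int ww^*d\nu .
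\]
\end{lemma}

\begin{proof}
Let $J(\eta,\zeta)=\nu(\eta)w^*(\eta)q(\eta,\zeta)w(\zeta)$. By the assumption and
(\ref{reverse}),
\[
\sum_\zeta J(\eta,\zeta)=\sum_\zeta J(\zeta,\eta)
=(q(\eta)-\kappa)\,\nu(\eta)w(\eta)w^*(\eta).
\]
So $J$ is summable, is carried by $B\times B$, and has equal marginals. For bounded
$h$, the inequality $e^x\ge1+x$ then gives
\[
\sum_{\eta,\zeta\in B}J(\eta,\zeta)e^{h(\zeta)-h(\eta)}\ge
\sum_{\eta,\zeta\in B}J(\eta,\zeta)=\int(q-\kappa)ww^*d\nu .
\]
This extends to every $h:B\to\R$. Indeed, if the left side is finite, we truncate
$h$ and use dominated convergence, with the bound $1+e^{h(\zeta)-h(\eta)}$. For
$h=\log(\ph/w)$, the left side is at most $\int_B(q+\LL_U\ph/\ph)\,ww^*d\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-dv}}
Fix $n\ge n_0+R$, and let $m>n$.

\smallskip\noindent{\bf Step 1: one function for all measures.}
For $\alpha<\lambda_n$, let $\ph=\int_0^\infty e^{\alpha t}\sigma_t^n\,dt$. By
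(\ref{twosided}) it is integrable, so it belongs to $\D_n$. It is positive on
$\A^c$. From $\bar S_s^n\ph\le e^{-\alpha s}\ph$ we get $\LL_n\ph\le-\alpha\ph$ on
$\A^c$. Also $\LL_{\La_m\setminus\La_n}\ph=0$. By (\ref{add}),
$\Gamma_m(\ph,\mu)\le-\alpha+b_n$ for every $\mu\in\M_\rho$. Letting $m\to\infty$
and then $\alpha\uparrow\lambda_n$, we obtain
\[
\inf_\ph\sup_\mu\Gamma_\infty(\ph,\mu)\le-\lambda_n+b_n .
\]

\noindent{\bf Step 2: one measure for all functions.}
Let $d\mu=u_nu_n^*\,d\nu/\ip{u_n}{u_n^*}$. The denominator is positive, because
both functions are positive on $0_n$. Since $(1-\e_i)(1-\e_i^*)\ge1-\eb_i$, we have
$\mu\in\M_\rho$. Take any $\ph\in\D_\rho^+$. We apply Lemma~\ref{lem-flow} twice,
each time freezing the coordinates outside $U$ and then integrating over them.

With $U=\La_n$ and $(w,w^*,\kappa)=(u_n,u_n^*,\lambda_n)$, it gives
$\Gamma_n(\ph,\mu)\ge-\lambda_n$. With $U=\La_m\setminus\La_n$ and
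$(w,w^*,\kappa)=(1,1,0)$, it gives $\Gamma_U(\ph,\mu)\ge0$, because neither $\A$
nor $d\mu/d\nu$ depends on the coordinates in $U$. By (\ref{add}),
$\Gamma_m(\ph,\mu)\ge-\lambda_n-b_n$. Thus
\[
\sup_\mu\inf_\ph\Gamma_\infty(\ph,\mu)\ge-\lambda_n-b_n .
\]

Now let $n\to\infty$ along a sequence on which $b_n\to0$. Since
$\lambda_n\to\lambda$ and $\sup\inf\le\inf\sup$, the theorem follows.\qed

\section{Uniqueness: Proofs of Theorems~\ref{thm-unique} and~\ref{thm-conv}.}
In this section $d\ge4$, and $u,u^*$ are given by Lemma~\ref{lem-exist}. Let
$w\in\D_\rho$ be any eigenfunction. By Lemmas~\ref{lem-square}
and~\ref{lem-cone}(iii), $0<\ip w{u^*}<\infty$. Since
$\ip{\bar S_tw}{u^*}=e^{-\lambda t}\ip w{u^*}$, the eigenvalue of $w$ is $\lambda$.

We evaluate functions along paths only at integer times. Null sets then cause no
trouble: by stationarity, for a.e.\ $\eta$ the sequence $(\eta_k)_{k\in\N}$ avoids
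a given null set $P_\eta$-a.s. For a.e.\ $\eta$ with $w(\eta)>0$, the sequence
\[
e^{\lambda k}\,1_{\tau>k}\,w(\eta_k)/w(\eta),\qquad k\in\N,
\]
is a $P_\eta$-martingale of mean one. Doob's transform $Q_\eta$ is the law on paths
which has this density with respect to $P_\eta$ on each time interval $[0,k]$.
Under $Q_\eta$ the path never enters $\A$, and $w(\eta_k)>0$ for all $k$. For
bounded $h$ we have $e^\lambda\ip{u^*}{\bar S_1(wh)}=\ip{u^*}{wh}$. Therefore
\[
Q=\frac1{\ip w{u^*}}\int Q_\eta\;w(\eta)u^*(\eta)\,d\nu(\eta)
\]
is invariant under the unit time shift. Note that $wu^*>0$ a.e.\ on $0_{n_0}$.

For a finite configuration $\xi$, let $Q_{\eta,\xi}$ be the law obtained by drawing
$(\eta_t)$ from $Q_\eta$, and then running the second-class particles $(\xi_t)$ as
in the basic coupling. Put $\zeta_t=\eta_t+\xi_t$.

\begin{lemma}\label{lem-escape}
For a.e.\ $\eta$ with $w(\eta)>0$, and every finite $\xi$, the following hold.

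{\rm(i)} If $w(\eta+\xi)>0$, then $Q_{\eta+\xi}$ is absolutely continuous with
respect to the law of $(\zeta_t)$ under $Q_{\eta,\xi}$.

{\rm(ii)} $Q_{\eta,\xi}$-a.s., the path $(\eta_t)$ spends an infinite time in each
$0_n$, and all second-class particles tend to infinity.
\end{lemma}

\begin{proof}
(i) Let $B$ be a set of paths determined by the time interval $[0,k]$. As $w$ is
decreasing and $\A$ is increasing, the basic coupling gives
\begin{align*}
w(\eta+\xi)\,Q_{\eta+\xi}(B)
&=e^{\lambda k}E[w(\zeta_k);\ \tau(\zeta_\cdot)>k,\ \zeta_\cdot\in B]\\
&\le e^{\lambda k}E[w(\eta_k);\ \tau(\eta_\cdot)>k,\ \zeta_\cdot\in B]
=w(\eta)\,Q_{\eta,\xi}(\zeta_\cdot\in B).
\end{align*}
By the monotone class theorem, the inequality holds for all measurable $B$.

(ii) Fix $n\ge n_0$, and call a path {\em good} if it spends an infinite time in
$0_n$. We claim that, given a good path $(\eta_t)$, the second-class particles
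a.s.\ end up outside $\La_n$ forever. Their walks are transient, so only finitely
many of their jumps start or end in $\La_n$. Hence $\xi_t$ is eventually constant
on $\La_n$, and the total rate of second-class jumps from $\La_n$ has a finite time
integral a.s. This rate is at least $g(1)=1$ whenever $\eta_t\in0_n$ and
$\xi_t\notin0_n$. So the final value of $\xi_t$ on $\La_n$ is zero, as claimed.

By Poincar\'e's recurrence theorem for $Q$ and right continuity, the path is
$Q_\eta$-a.s.\ good for a.e.\ $\eta\in0_n$. For these $\eta$, the claim shows that
$(\zeta_t)$ is good as well. By (i), the path is good $Q_{\eta+\xi}$-a.s.\ whenever
$w(\eta+\xi)>0$. But every configuration has the form $\eta+\xi$ with $\eta\in0_n$
and $\xi\in\N^{\La_n}$. So the path is a.s.\ good from a.e.\ starting point in
$\{w>0\}$. As $n$ is arbitrary, the claim now gives (ii).
\end{proof}

\begin{lemma}\label{lem-unique}
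If $v\in\D_\rho$ is an eigenfunction and $\int v\,d\nu=1$, then $v=u$.
\end{lemma}

\begin{proof}
Both $u$ and $v$ have eigenvalue $\lambda$. Take $w=u+v$, and let $r=v/w\in[0,1]$
on $\{w>0\}$. On this set, for $i\notin\La_{n_0}$, (\ref{cone}) gives $\An_iw>0$
and $(1-\e_i)r\le\An_ir\le r/(1-\e_i)$. Hence
\begin{equation}\label{far}
|\nabla_ir|\le2\e_i\qquad(i\notin\La_{n_0}).
\end{equation}
Since $v$ is an eigenfunction, $r(\eta_k)$ is a martingale under $Q_\eta$. Under
$Q$ it is also stationary, so
$E_Q(r(\eta_k)-r(\eta_0))^2=E_Q\,r(\eta_k)^2-E_Q\,r(\eta_0)^2=0$. Thus, for a.e.\
$\eta\in0_{n_0}$, we have $r(\eta_k)=r(\eta)$ for all $k$, $Q_\eta$-a.s.

Take such an $\eta$, and a finite $\xi$ with $w(\eta+\xi)>0$. By
Lemma~\ref{lem-escape}(ii) and (\ref{far}), $r(\zeta_k)\to r(\eta)$ a.s.\ under
$Q_{\eta,\xi}$. By Lemma~\ref{lem-escape}(i), the values of $r$ along the path tend
to the constant $r(\eta)$ under $Q_{\eta+\xi}$ too. They form a bounded martingale
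started at $r(\eta+\xi)$. Therefore
\begin{equation}\label{same}
r(\eta+\xi)=r(\eta).
\end{equation}
First take $\xi=\delta_i$ with $i\notin\La_{n_0}$. Lemma~\ref{lem-cone}(ii),
applied to $r1_{0_{n_0}}$, shows that $r$ equals a constant $c$ a.e.\ on $0_{n_0}$.
Then take $\xi\in\N^{\La_{n_0}}$ in (\ref{same}) to get $v=cw$ a.e. Integration
gives $c=1/2$, that is, $v=u$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm-unique}.

\begin{lemma}
We have $u>0$ a.e.\ on $\A^c$ if and only if $\A$ is drainable.
\end{lemma}

\begin{proof}
For a finite $\xi$, let $[\xi]$ be the set of configurations which agree with $\xi$
on $\La_{n_0}$. By Lemma~\ref{lem-cone}(iii), $u$ is a.e.\ positive or a.e.\ zero
on $[\xi]$. Suppose that $\xi\notin\A$ and $u=0$ on $[\xi]$. The starred version of
(\ref{dynkin}), with $\psi=1_{[\xi]}$ and $\chi=u$, and then (\ref{shift}), give
\[
0=\ip u{\LL^*1_{[\xi]}}
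=\sum_{i,j}p(i,j)\int_{[\xi]}g_i(\eta)\,u(\eta-\delta_i+\delta_j)\,d\nu .
\]
Every term vanishes, so $u=0$ on $[\xi']$ whenever a move takes $\xi$ to $\xi'$. If
$\A$ is drainable, this leads to $u=0$ on $0_{n_0}$, which contradicts
Lemma~\ref{lem-cone}(iii).

Conversely, let $u>0$ a.e.\ on $\A^c$. Let $\xi\notin\A$ be finite, and let $\La_n$
contain its support. By Lemma~\ref{lem-escape}(ii) with $w=u$, some path of the
process avoids $\A$ and goes to $0_n$ from a configuration equal to $\xi$ on
$\La_n$. Keep only the particles of $\xi$, and stop each one when it first leaves
$\La_n$. This gives finitely many moves from $\xi$ to $0_n$. They avoid $\A$, since
$\A$ is increasing and $\Su\subset\La_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
By Lemma~\ref{lem-square}, $(u_n)$ is bounded in $L^2(\nu)$. Any weak limit point
$v$ lies in $\D_\rho$ and has integral one. For a test function $\psi$ and large
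$n$, we have $\LL^*\psi=\LL_n^*\psi$, so
$\ip{u_n}{\LL^*\psi}=-\lambda_n\ip{u_n}\psi$. By Lemma~\ref{lem-approx},
$\ip v{\LL^*\psi}=-\lambda\ip v\psi$. Lemmas~\ref{lem-weak} and~\ref{lem-unique}
give $v=u$.
\end{proof}

\section{Hitting time: Proof of Theorem~\ref{thm-hit}.}
Take $n=\infty$ in Lemma~\ref{lem-exist}. By Lemma~\ref{lem-unique}, every weak
limit point of $m_T$ is a multiple of $u$. Moreover $\ip{m_T}{u^*}=1$, because
$\ip{\sigma_t}{u^*}=\ip1{\bar S_t^*u^*}=e^{-\lambda t}$. Hence $m_T$ converges
weakly to $u/\ip u{u^*}$. Integration with respect to $\nu$ gives the theorem.\qed

\section{Appendix}
We prove the two estimates of Section~\ref{sec-not}, and then give the
counterexample in dimension three.

\begin{proof}[Proof of Lemma~\ref{lem-walk}]
Let $G=\sum_{k\ge0}p^k$. Then $\e_i\le\sum_{y\in\Su}G(i,y)$ and
$\e_i^{F*}\le\sum_{x\in F}G(x,i)$, so it is enough to estimate $G$. Let $(X_k)$ be
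the walk from $0$, and $z\ne0$ its mean step. Hoeffding's inequality gives
$P(|X_k-kz|\ge k|z|/2)\le Ce^{-ck}$. Hence $\sum_{i\in\La_n}G(0,i)=O(n)$, and
\[
\sum_{i,j}G(x,i)p(i,j)G(j,y)=\sum_kk\,p^k(x,y)<\infty ,
\]
which proves (ii).

Let $\hat p(\theta)$, for $\theta\in[-\pi,\pi]^d$, be the characteristic function
of a step. Irreducibility gives $1-\operatorname{Re}\hat p\ge c|\theta|^2$, while
$\operatorname{Im}\hat p=z\cdot\theta+O(|\theta|^2)$. So
\[
|1-\hat p(\theta)|\ge c'\big(|\theta|^2+|z\cdot\theta|\big).
\]
For $d\ge3$, the function $1/(1-\hat p)$ is thus integrable. By Abel summation its
Fourier coefficients are the $G(0,i)$, and they tend to $0$ by the Riemann-Lebesgue
lemma. With the bound $O(n)$ above, this proves (i). Finally, integrating
$|1-\hat p|^{-2}$ in the direction of $z$ leaves at most $C|\theta'|^{-2}$, where
$\theta'$ is the component orthogonal to $z$. This is integrable when $d-1\ge3$, and
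Parseval's identity gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-square}]
By symmetry we may take $\ph\in\D_n$. Enumerate $\La_n$, and let $\ph_k$ be the
conditional expectation of $\ph$ given the first $k$ coordinates. Let $i$ be the
$k$-th site. Freeze the first $k-1$ coordinates, and view $\ph_k$ as a function $h$
of $\eta(i)$; its mean is $\ph_{k-1}$. By (\ref{cone}),
$0\le h(0)-h(l)\le l\e_ih(0)$. Also $\nu(\eta(i)=0)\,h(0)\le\ph_{k-1}$. So the
variance of $h$ is at most $C\e_i^2\ph_{k-1}^2$, where
$C=\nu(\eta(0)=0)^{-2}\int\eta(0)^2d\nu$. Therefore
$\int\ph_k^2\,d\nu\le(1+C\e_i^2)\int\ph_{k-1}^2\,d\nu$. Iterate, and use Fatou's
lemma if $n=\infty$.
\end{proof}

\begin{proposition}\label{prop-three}
Let $d=3$, $g(k)=k$ and $\A=\{\eta(0)>0\}$. Let the steps of $p$ be the three
coordinate vectors, each with probability $1/3$. Then $\D_\rho$ contains no
Dirichlet eigenfunction.
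\end{proposition}

\begin{proof}
If $x\in\N^3$ has coordinate sum $k$, then $\e_{-x}=P(X_k=x)$. The point $X_k$ lies
in a fixed plane, so by Chebyshev's inequality half of its law is carried by $O(k)$
sites. The Cauchy-Schwarz inequality gives $\sum_xP(X_k=x)^2\ge c/k$. Hence
$\sum_i\e_i^2=\infty$.

Suppose that $v\in\D_\rho$ is an eigenfunction with integral one. A second-class
particle is now an independent walk of rate one, and it kills the upper process
when it reaches $0$. Since $v$ is decreasing,
\[
\An_i\bar S_tv\le P(\text{the walk from $i$ avoids $0$ up to time }t)\ \bar S_tv .
\]
Cancel the factor $e^{-\kappa t}$ and let $t\to\infty$. We get
$\An_iv\le(1-\e_i)v$, and (\ref{cone}) forces equality. As $\nu$ is Poisson, this
means that $E_nv=\prod_{i\in\La_n}(1-\e_i)^{\eta(i)}e^{\rho\e_i}$. Following
Kakutani \cite{kakutani}, we compute
\[
\int\sqrt v\,d\nu\le\int\sqrt{E_nv}\,d\nu
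=\exp\Big(-\frac\rho2\sum_{i\in\La_n}\big(1-\sqrt{1-\e_i}\big)^2\Big)
\le\exp\Big(-\frac\rho8\sum_{i\in\La_n}\e_i^2\Big).
\]
The right side tends to $0$. So $v=0$, a contradiction.
\end{proof}

\end{document}
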